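\documentclass{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\D}{{\mathbb D}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
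\newcommand{\dom}{\operatorname{dom}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title{Characterizing Dilations of Semigroups of Contractions by Vessels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a strongly continuous $d$-parameter semigroup of contractions has a unitary dilation if and only if it embeds in a very reasonable vessel with possibly unbounded coefficients, and that all minimal dilations arise in this way. For bounded generators $A_1,\ldots,A_d$, a dilation exists if and only if $(A_1+i\epsilon,\ldots,A_d+i\epsilon)$ has the dissipative embedding property of Shamovich and Vinnikov for every $\epsilon>0$. Their conjecture, which is the same statement with $\epsilon=0$, is false for pairs of operators and for triples of matrices.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction} \label{sec:intro}

B. Sz.-Nagy proved in 1953 that contractions, as well as one-parameter semigroups of contractions, have unitary dilations (see \cite{NFBK}). T. Ando \cite{Ando} obtained the same conclusion for two commuting contractions, and M. S\l oci\'nski \cite{Slo} for two-parameter semigroups. The example of S. Parrott \cite{Par} shows that three parameters require a hypothesis. C. Le Merdy \cite{LeM} characterized the existence of a dilation by matrix inequalities for a functional calculus, and R. Dahya \cite{Dah1,Dah2} characterized the existence of the more special regular dilations. In another direction, E. Shamovich and V. Vinnikov \cite[Thm.\ 6.3]{SV} constructed a dilation explicitly when the generators are bounded and have the dissipative embedding property, that is, when they embed in a Livsic vessel subject to certain positivity and commutation conditions. They conjectured in their introduction that every dilation comes from their construction, and hence that this property is necessary.

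The purpose of this paper is to turn their theorem into an equivalence and to settle their conjecture. We allow the coefficients of the vessel to be unbounded, and obtain a necessary and sufficient condition for an arbitrary strongly continuous semigroup of contractions indexed by $\R^d_{\geq 0}$, together with a description of all of its minimal dilations. For bounded generators we show that the original property becomes necessary after an arbitrarily small damping, and that without damping it is not necessary.

The idea is that a vessel records how an isometric dilation factors the one-parameter shift in the diagonal direction. In discrete time such factorizations were described by C. Berger, L. Coburn and A. Lebow \cite{BCL}. In continuous time T. Bhattacharyya, S. Rastogi, K. B. Sinha and Vijaya Kumar U \cite{BRSV} described them by linear pencils when the shift has finite multiplicity, and left open the case of infinite multiplicity, which is the one we need.

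In Section \ref{sec:vessels} we recall the dissipative embedding property and introduce generalized vessels. In Section \ref{sec:shift} we describe the factorizations of a shift of any multiplicity and prove a Green formula for the factors.

In Section \ref{sec:main} we state the main results. Theorem \ref{thm:main} is the general equivalence. Theorem \ref{thm:spectrum} says that the dissipative embedding property holds exactly when some dilation has its spectrum within a bounded distance of $\R^d_{\geq0}\cup\R^d_{\leq0}$. Theorem \ref{thm:damping} is the damped form of the conjecture, and Theorem \ref{thm:matrices} disproves the conjecture for triples of matrices. We also treat pairs completely: the property is equivalent to one operator inequality, which holds for matrices and fails in general.

The four theorems are proved in Sections \ref{sec:construction}--\ref{sec:matrices}. The last of these sections uses a Riemann surface whose boundary winds densely in a real algebraic surface in $\T^3$.

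\section{Vessels and Very Reasonable Pencils} \label{sec:vessels}

Hilbert spaces are separable and inner products are linear in the first variable. By a semigroup we mean a strongly continuous semigroup $T$ of contractions on $\cH$, indexed by $\R^d_{\geq0}$. We put $e_0=e_1+\cdots+e_d$ and write
\[
T_j(\tau)=T(\tau e_j)=e^{i\tau A_j},\qquad j=0,1,\ldots,d.
\]
A dilation of $T$ is a strongly continuous unitary representation $U$ of $\R^d$ on a space $\cK$, with an isometry $\iota\colon\cH\to\cK$ such that $\iota^*U(t)\iota=T(t)$ for $t\in\R^d_{\geq0}$. It is minimal if the spaces $U(t)\iota\cH$ span $\cK$. Its spectrum is the support in $\R^d$ of the spectral measure of $U$.

Assume for the moment that the operators of $\cA=(A_1,\ldots,A_d)$ are bounded. A vessel for $\cA$ (see \cite{LKMV}) consists of a bounded operator $\Phi\colon\cH\to\cE$ and bounded selfadjoint operators $\sigma_j$ and $\gamma_{jk}=-\gamma_{kj}$ on $\cE$, such that
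\begin{equation}\label{eq:vessel}
A_j-A_j^*=i\Phi^*\sigma_j\Phi,\qquad \gamma_{jk}\Phi=\sigma_j\Phi A_k^*-\sigma_k\Phi A_j^*.
\end{equation}
We omit the output operators $\gamma_{*jk}=\gamma_{jk}+i(\sigma_j\Phi\Phi^*\sigma_k-\sigma_k\Phi\Phi^*\sigma_j)$, since the condition imposed on them follows from \eqref{eq:vessel}.

The tuple $\cA$ has the \emph{dissipative embedding property} if it has a vessel in which $\sigma_j\geq0$, the sum $\sigma_0=\sum_j\sigma_j$ is invertible, and the very reasonable ($VR$) conditions hold \cite[Def.\ 6.1 and Lem.\ 6.2]{SV}. By \cite[Cor.\ 4.3]{SV} these conditions may be tested in any direction $\xi$ for which $\sum_j\xi_j\sigma_j$ is invertible, and we use $\xi=e_0$. Passing to the inner product defined by $\sigma_0$, we may assume that $\sigma_0=I$. With $\beta_j=\sum_k\gamma_{kj}$, the $VR$ conditions then read
\begin{gather}
[\sigma_j,\sigma_k]=0,\qquad[\beta_j,\beta_k]=0,\qquad[\sigma_j,\beta_k]=[\sigma_k,\beta_j],\label{eq:vr1}\\
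\gamma_{jk}=\sigma_j\beta_k-\sigma_k\beta_j.\label{eq:vr2}
\end{gather}
Condition \eqref{eq:vr1} says that the operators $s\sigma_j+\beta_j$ commute for each $s$. In this form it makes sense without boundedness.

\begin{dfn}\label{dfn:pencil}
Let $\sigma_1,\ldots,\sigma_d\geq0$ be operators on $\cE$ with sum $I$, and let $\beta_1,\ldots,\beta_d$ be selfadjoint, possibly unbounded. We call the family $L_j(s)=s\sigma_j+\beta_j$ a \emph{$VR$ pencil} if for every $s\in\R$ the unitary groups generated by the $L_j(s)$ commute and $\prod_je^{i\tau L_j(s)}=e^{i\tau s}I$ for all $\tau\in\R$. We write $\Theta(t,s)=\prod_je^{it_jL_j(s)}$.
\end{dfn}

By the bounded perturbation theorem, $iL_j(s)$ generates a group for every $s\in\C$. The perturbation series shows that $e^{i\tau L_j(s)}$ is entire in $s$, so the identities in the definition hold for all real $s$ if and only if they hold for all $s$ in the upper half-plane $\C_+$. Since $\sigma_j\geq0$, the operator $e^{i\tau L_j(s)}$ is a contraction when $\tau\im s\geq0$.

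Now let $T$ be any semigroup, and let $\cD$ be the space of vectors $h$ for which $t\mapsto T(t)^*h$ is smooth on $\R^d_{\geq0}$. This space is dense. It is invariant under the operators $T(t)^*$, $A_j^*$ and $(s-A_0^*)^{-1}$, $s\in\C_+$. They commute on $\cD$, and $A_0^*=\sum_{j=1}^dA_j^*$ there. If the generators are bounded, then $\cD=\cH$.

\begin{dfn}\label{dfn:general}
A \emph{generalized vessel} for $T$ is a $VR$ pencil together with a linear map $\Phi\colon\cD\to\bigcap_j\dom\beta_j$, such that for $h,g\in\cD$ and $j=1,\ldots,d$
\begin{align}
\langle\sigma_j\Phi h,\Phi g\rangle&=i\langle A_j^*h,g\rangle-i\langle h,A_j^*g\rangle,\label{eq:coll}\\
\beta_j\Phi h&=\Phi A_j^*h-\sigma_j\Phi A_0^*h.\label{eq:input}
\end{align}
\end{dfn}

\begin{lem}\label{lem:normal}
A tuple of bounded commuting dissipative operators has the dissipative embedding property if and only if its semigroup has a generalized vessel with bounded $\beta_1,\ldots,\beta_d$.
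\end{lem}
\begin{proof}
For bounded $\beta_j$, the identities in Definition \ref{dfn:pencil} amount to \eqref{eq:vr1} and $\sum_j\beta_j=0$. In a vessel normalized as above, this sum vanishes by antisymmetry, and summing the second equation of \eqref{eq:vessel} over its first index gives \eqref{eq:input}.

Conversely, summing \eqref{eq:coll} shows that $\Phi$ is bounded. Define $\gamma_{jk}$ by \eqref{eq:vr2}. These operators are selfadjoint by \eqref{eq:vr1} and satisfy $\sum_k\gamma_{kj}=\beta_j$. The second equation of \eqref{eq:vessel} follows from \eqref{eq:input}, because the $\sigma_j$ commute.
\end{proof}

\section{Factorizations of the Shift} \label{sec:shift}

For $f\in L^2(\R_{>0},\cE)$ put $\widehat f(s)=\int_0^\infty e^{is\tau}f(\tau)\,d\tau$. This identifies $L^2(\R_{>0},\cE)$ with the Hardy space $H^2_+$ of $\C_+$. We regard $H^2_+$ as a subspace of $L^2(\R,\cE)$, with the measure $ds/2\pi$. Its orthogonal complement is the Hardy space $H^2_-$ of the lower half-plane. For $\dim\cE<\infty$ the first assertion below is the theorem of \cite{BRSV}.

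\begin{prop}\label{prop:shift}
Let $V$ be a semigroup of isometries on $L^2(\R_{>0},\cE)$, such that $V_0(\tau)$ is the right shift by $\tau$. Then there is a $VR$ pencil with $\widehat{V(t)f}(s)=\Theta(t,s)\widehat f(s)$. Moreover, if $V_j(\tau)=e^{i\tau B_j}$ and $f,g\in\dom B_j^*$ are continuous at $0$, then
\begin{equation}\label{eq:green}
i\langle B_j^*f,g\rangle-i\langle f,B_j^*g\rangle=\langle\sigma_jf(0),g(0)\rangle.
\end{equation}
\end{prop}
\begin{proof}
The range of $V_j(\tau)$ contains that of $V_0(\tau)$. Hence the projection $P_j(\tau)=I-V_j(\tau)V_j(\tau)^*$ is dominated by multiplication by $1_{[0,\tau]}$. Consider the isometries $J_\tau\xi=\tau^{-1/2}1_{[0,\tau]}\xi$, $\xi\in\cE$. Let $\sigma_j\geq0$ be a weak limit of the contractions $J_\tau^*P_j(\tau)J_\tau$ along a sequence $\tau\to0$. If $f$ is continuous at $0$, then $\|\tau^{-1/2}1_{[0,\tau]}f-J_\tau f(0)\|\to0$. Thus, along this sequence,
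\[
\frac{\langle f,g\rangle-\langle V_j(\tau)^*f,V_j(\tau)^*g\rangle}{\tau}=\frac{\langle P_j(\tau)f,g\rangle}{\tau}\longrightarrow\langle\sigma_jf(0),g(0)\rangle,
\]
which is \eqref{eq:green}.

Since $V(t)$ commutes with the shifts, it acts on $H^2_+$ as multiplication by a contractive holomorphic function, which we denote by $\Theta(t,\cdot)$. For $s\in\C_+$ let $k_s(\tau)=e^{-i\bar s\tau}$. Then
\[
\langle f,k_s\xi\rangle=\langle\widehat f(s),\xi\rangle,\qquad V(t)^*k_s\xi=k_s\Theta(t,s)^*\xi.
\]
So $t\mapsto\Theta(t,s)^*$ is a strongly continuous semigroup. It consists of invertible operators, because $\Theta(\tau e_0,s)=e^{i\tau s}I$, and therefore it extends to a group. Write $\Theta(\tau e_j,s)^*=e^{-i\tau M_j(s)}$. For $\xi\in\dom M_j(s)$ we have $B_j^*k_s\xi=k_sM_j(s)\xi$. As $i\langle k_s,k_w\rangle=(\bar s-w)^{-1}$, formula \eqref{eq:green} gives, for $\eta\in\dom M_j(w)$,
\[
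\langle(M_j(s)-\bar s\sigma_j)\xi,\eta\rangle=\langle\xi,(M_j(w)-\bar w\sigma_j)\eta\rangle.
\]
Taking $w=s$, we see that $M_j(s)-\bar s\sigma_j$ is symmetric. After multiplication by $-i$ it is a bounded perturbation of the generator of a group, so it has resolvent points in both half-planes and is selfadjoint. The same identity now shows that it does not depend on $s$. Call it $\beta_j$. Then $\Theta(\tau e_j,s)=e^{i\tau L_j(s)}$, and the identities of Definition \ref{dfn:pencil} hold on $\C_+$, hence on $\R$.

Finally, the commuting groups $e^{i\tau L_j(i)}$ have a dense space of common smooth vectors. Differentiating their product on such a vector gives $\sum_jL_j(i)\xi=i\xi$. Pairing with $\xi$ and taking imaginary parts, we get $\sum_j\sigma_j=I$.
\end{proof}

\section{Criteria for Unitary Dilation} \label{sec:main}

By Lemma \ref{lem:normal}, the following theorem contains \cite[Thm.\ 6.3]{SV}.

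\begin{thm}\label{thm:main}
A strongly continuous semigroup of contractions indexed by $\R^d_{\geq0}$ has a unitary dilation if and only if it has a generalized vessel. Every generalized vessel defines a dilation by \eqref{eq:dilation}, and every minimal dilation is unitarily equivalent to one of this form.
\end{thm}

In the rest of this section $\cA$ is a $d$-tuple of bounded commuting dissipative operators, and a dilation of $\cA$ means a dilation of its semigroup. For $M\geq0$ put
\[
\Omega_M=[-M,\infty)^d\cup(-\infty,M]^d.
\]

\begin{thm}\label{thm:spectrum}
The tuple $\cA$ has the dissipative embedding property if and only if it has a dilation with spectrum in $\Omega_M$ for some $M$.
\end{thm}

\begin{thm}\label{thm:damping}
The following are equivalent:
\begin{enumerate}[(i)]
\item $\cA$ has a unitary dilation;
\item for every $\epsilon>0$ the tuple $(A_1+i\epsilon,\ldots,A_d+i\epsilon)$ has the dissipative embedding property;
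\item $\cA$ is a norm limit of tuples with the dissipative embedding property.
\end{enumerate}
\end{thm}

Neither the unbounded coefficients in Theorem \ref{thm:main} nor the damping in Theorem \ref{thm:damping} can be avoided, even in finite dimensions.

\begin{thm}\label{thm:matrices}
For every $d\geq3$ there is a $d$-tuple of commuting dissipative matrices that has a unitary dilation and does not have the dissipative embedding property.
\end{thm}

The proofs occupy the remaining sections. The case $d=2$ can be decided at once. The next statement sharpens \cite[Cor.\ 6.5]{SV}.

\begin{prop}\label{prop:pairs}
Let $d=2$ and $\Gamma=\frac1i(A_1A_2^*-A_2A_1^*)$. Then $\cA$ has the dissipative embedding property if and only if there is a constant $C$ with
\begin{equation}\label{eq:pairs}
-C\im(A_1+A_2)\leq\Gamma\leq C\im(A_1+A_2).
\end{equation}
Such a constant always exists if $\dim\cH<\infty$.
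\end{prop}
\begin{proof}
Whenever $\sigma_1+\sigma_2=I$ and \eqref{eq:coll} holds, we have $\Phi^*\Phi=2\im A_0$ and
\begin{equation}\label{eq:gamma}
\Phi^*(\Phi A_2^*-\sigma_2\Phi A_0^*)=\tfrac1i\big((A_0-A_0^*)A_2^*-(A_2-A_2^*)A_0^*\big)=\Gamma.
\end{equation}
So in a generalized vessel with bounded $\beta_2$ we have $\Gamma=\Phi^*\beta_2\Phi$, and \eqref{eq:pairs} follows.

Conversely, let $\Phi=(2\im A_0)^{1/2}$ and let $\cE$ be the closure of its range. Since $0\leq\im A_j\leq\im A_0$, there are operators $\sigma_j\geq0$ on $\cE$ with sum $I$ that satisfy \eqref{eq:coll}. If \eqref{eq:pairs} holds, there is also a bounded selfadjoint $\beta_2$ with $\Phi^*\beta_2\Phi=\Gamma$. As $\Phi^*$ is injective on $\cE$, equation \eqref{eq:gamma} gives \eqref{eq:input} for $j=2$, and then for $j=1$ with $\beta_1=-\beta_2$. The operators $L_2(s)$ and $L_1(s)=s-L_2(s)$ commute, so Lemma \ref{lem:normal} applies.

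Lastly, \eqref{eq:gamma} shows that the selfadjoint operator $\Gamma$ always vanishes on $\ker\im A_0$. In finite dimensions this implies \eqref{eq:pairs}.
\end{proof}

\begin{cor}
There is a pair of bounded commuting dissipative operators that has a unitary dilation and does not have the dissipative embedding property.
\end{cor}
\begin{proof}
For the commuting dissipative matrices and the vector
\[
A_1=\begin{pmatrix}i&2\\0&i\end{pmatrix},\qquad A_2=\begin{pmatrix}i&2e^{i\delta}\\0&i\end{pmatrix},\qquad h=\begin{pmatrix}1\\-i\end{pmatrix}
\]
we have $\langle\Gamma h,h\rangle=-4\sin\delta$ and $\langle\im(A_1+A_2)h,h\rangle=2-2\cos\delta$. Hence the direct sum over $\delta=1,\frac12,\frac13,\ldots$ violates \eqref{eq:pairs}. It has a dilation because each summand does.
\end{proof}

\section{Construction of the Dilation and of the Vessel (Proof of Theorem \ref{thm:main})} \label{sec:construction}

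Suppose first that $T$ has a generalized vessel. We embed $\cH$ as in the model of R. G. Douglas \cite{Dou1} for a single contraction. Summing \eqref{eq:coll} gives $\|\Phi h\|^2=-2\im\langle A_0^*h,h\rangle$, so $\Phi$ is bounded in the graph norm of $A_0^*$. For $h\in\cD$ put
\[
(Wh)(\tau)=\Phi T_0(\tau)^*h,
\]
and let $Q\geq0$ be the square root of the strong limit of $T_0(\tau)T_0(\tau)^*$ as $\tau\to\infty$. The derivative of $\|T_0(\tau)^*h\|^2$ is $-\|(Wh)(\tau)\|^2$. Hence $W$ extends to an operator $\cH\to L^2(\R_{>0},\cE)$ with
\begin{equation}\label{eq:energy}
W^*W+Q^2=I.
\end{equation}
For $h\in\cD$ and $s\in\C_+$ the Laplace integral for the resolvent converges in the graph norm, and so
\begin{equation}\label{eq:laplace}
\widehat{Wh}(s)=iG(s)h,\qquad G(s)=\Phi(s-A_0^*)^{-1}.
\end{equation}
In particular $G(s)$ is bounded. Up to this point \eqref{eq:input} has not been used.

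The norm $\|T(t)^*h\|$ decreases in every coordinate of $t$, so $\|QT(t)^*h\|=\|Qh\|$. Thus $X(t)Qh=QT(t)^*h$ defines a semigroup of isometries on $\overline{Q\cH}$. Such a semigroup has a minimal extension to a unitary representation of $\R^d$ \cite{Dou2}, which is unique and strongly continuous. We denote it again by $X$, and its space by $\cR$. Set
\begin{equation}\label{eq:dilation}
\cK=L^2(\R,\cE)\oplus\cR,\qquad\iota h=\widehat{Wh}\oplus Qh,\qquad U(t)=\Theta(t,\cdot)\oplus X(-t).
\end{equation}

\begin{prop}\label{prop:suff}
Formula \eqref{eq:dilation} defines a dilation of $T$.
\end{prop}
\begin{proof}
By Definition \ref{dfn:pencil} and dominated convergence, $U$ is a strongly continuous unitary representation, and $\iota$ is an isometry by \eqref{eq:energy}. Let $h\in\cD$ and $s\in\C_+$. Applied to $(s-A_0^*)^{-1}h$, equation \eqref{eq:input} becomes
\begin{equation}\label{eq:resolvent}
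L_j(s)G(s)h=G(s)A_j^*h+\sigma_j\Phi h.
\end{equation}
We differentiate $p\mapsto e^{-i(\tau-p)L_j(s)}G(s)T_j(p)^*h$, use \eqref{eq:resolvent}, and integrate over $[0,\tau]$ to get
\[
G(s)T_j(\tau)^*h-e^{-i\tau L_j(s)}G(s)h=i\int_0^\tau e^{-i(\tau-p)L_j(s)}\sigma_j\Phi T_j(p)^*h\,dp.
\]
The right side is entire in $s$ and bounded in the closed lower half-plane. The left side has square integrable boundary values on $\R$, by \eqref{eq:laplace}. So this function belongs to $H^2_-$.

For $t\in\R^d_{\geq0}$, let $V(t)$ be the isometry of $L^2(\R_{>0},\cE)$ that corresponds to multiplication by $\Theta(t,\cdot)$ on $H^2_+$. Projecting the last identity onto $H^2_+$ gives $WT_j(\tau)^*=V_j(\tau)^*W$. Hence $WT(t)^*=V(t)^*W$, and
\[
\iota^*U(t)^*\iota=W^*V(t)^*W+Q^2T(t)^*=T(t)^*.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Every dilation contains a minimal one, so it remains to show that a minimal dilation $U$ on $\cK\supset\cH$ has the form \eqref{eq:dilation}. Let $\cK_+$ be the closed span of the spaces $U(t)\cH$, $t\in\R^d_{\geq0}$, and let $V(t)=U(t)|_{\cK_+}$. Testing against these spaces shows that $V(t)^*|_{\cH}=T(t)^*$. The subspace
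\[
\cR=\bigcap_{\tau\geq0}V_0(\tau)\cK_+=\bigcap_{t\in\R^d_{\geq0}}V(t)\cK_+
\]
is mapped onto itself by every $V(t)$. Therefore it reduces $V$, and $V$ is unitary on it. By the Wold decomposition for one-parameter semigroups \cite{Coo}, we may identify $\cK_+\ominus\cR$ with $L^2(\R_{>0},\cE)$ so that $V_0$ is the right shift there. Proposition \ref{prop:shift} supplies a $VR$ pencil for this part of $V$, and we keep its notation.

Write $h=Wh\oplus Q'h$ for $h\in\cH$, according to this decomposition. Both $W$ and $Q'$ intertwine $T^*$ with $V^*$. If $h\in\cD$, then $Wh\in\dom B_j^*$ and $B_j^*Wh=WA_j^*h$ for $j=0,\ldots,d$. The case $j=0$ shows that $Wh$ is continuous, and we put $\Phi h=(Wh)(0)$. Then $(Wh)(\tau)=\Phi T_0(\tau)^*h$. The generators are selfadjoint on $\cR$, so this summand contributes nothing to the right side of \eqref{eq:coll}. Thus \eqref{eq:coll} follows from \eqref{eq:green}, and with it we have \eqref{eq:energy} and \eqref{eq:laplace}.

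Next apply \eqref{eq:green} to $Wh$ and $k_s\eta$, where $\eta\in\dom\beta_j$. By \eqref{eq:laplace} we obtain
\[
\langle G(s)h,L_j(\bar s)\eta\rangle-\langle G(s)A_j^*h,\eta\rangle=\langle\sigma_j\Phi h,\eta\rangle.
\]
Since $\beta_j$ is selfadjoint, $G(s)h\in\dom\beta_j$ and \eqref{eq:resolvent} holds. Replacing $h$ by $(s-A_0^*)h$ shows that $\Phi h\in\dom\beta_j$ and gives \eqref{eq:input}. We have constructed a generalized vessel.

By \eqref{eq:energy} we may identify $Q'h$ with $Qh$. The spaces $U(t)Q'\cH$ span $\cR$, so $t\mapsto U(-t)|_{\cR}$ is the minimal unitary extension of $X$. Now $U$ and the representation \eqref{eq:dilation} are both minimal unitary extensions of $V$. They are therefore equivalent, by a unitary that carries $h$ to $\iota h$.
\end{proof}

\section{Bounded Vessels (Proofs of Theorems \ref{thm:spectrum} and \ref{thm:damping})} \label{sec:bounded}

\begin{proof}[Proof of Theorem \ref{thm:spectrum}]
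Assume that there is a generalized vessel with bounded $\beta_j$, and let $M$ be the largest of the numbers $\|\beta_j\|$ and $\|A_j\|$. We have $L_j(s)\geq-M$ for $s\geq0$ and $L_j(s)\leq M$ for $s\leq0$. So the first summand of \eqref{eq:dilation} has spectrum in $\Omega_M$. If $X(\tau e_j)=e^{-i\tau Y_j}$, then $Y_j^nQh=QA_j^{*n}h$ for all $n$. Hence the spectral measure of $Qh$ is carried by $[-M,M]^d$. These vectors generate $\cR$, so the second summand also has spectrum in $\Omega_M$.

Conversely, suppose that a dilation has spectrum in $\Omega_M$. We may take it to be minimal, and hence of the form \eqref{eq:dilation}. On the reducing subspace $L^2([-1,1],\cE)$, where $U(\tau e_0)$ is multiplication by $e^{i\tau s}$, the spectrum lies in
\[
\{x\in\Omega_M:|x_1+\cdots+x_d|\leq1\}\subset[-C,C]^d,\qquad C=1+dM.
\]
Therefore $\|e^{i\tau L_j(s)}-I\|\leq C|\tau|$ for almost every $s\in[-1,1]$, and by continuity for $s=0$. Thus $\|\beta_j\|\leq C$, and Lemma \ref{lem:normal} applies.
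\end{proof}

A \emph{representing measure} for commuting operators $C_1,\ldots,C_d$ is a positive operator-valued measure $F$ on $\T^d$ with $\int z^a\,dF=C^a$ for all $a\in\N^d$, where $0\in\N$. By Naimark's theorem \cite{Pau}, a positive operator-valued measure of total mass $I$ is the compression of a spectral measure with the same support. Let $c(x)=(x-i)/(x+i)$. We include a proof of the following standard fact.

\begin{lem}\label{lem:cayley}
If $U(t)=e^{i\sum t_jB_j}$ is a dilation of $\cA$, then the operators $c(B_j)$ form a commuting unitary power dilation of the contractions $C_j=c(A_j)$. Conversely, if the $C_j$ have a representing measure, then $\cA$ has a dilation.
\end{lem}
\begin{proof}
The first claim follows from the identity $c(x)=1-2\int_0^\infty e^{-\tau}e^{i\tau x}d\tau$. For the second, $1$ is not in the spectrum of $C_j$, so $((I+C_j)/2)^n\to0$. Hence a representing measure $F$ vanishes on $\{z_j=1\}$. Integrate $\exp(i\sum_jt_jc^{-1}(rz_j))$ against $F$ and let $r\uparrow1$. We find that the image of $F$ in $\R^d$ integrates $e^{it\cdot x}$ to $T(t)$ for $t\in\R^d_{\geq0}$, and Naimark's theorem applies.
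\end{proof}

\begin{lem}\label{lem:open}
Suppose that $\cA$ has a dilation, let $\epsilon>0$ and put $C_j=c(A_j+i\epsilon)$. Then every commuting tuple $C'$ that is sufficiently close to $C$ in norm has a representing measure.
\end{lem}
\begin{proof}
Let $F$ be the compression to $\cH$ of the spectral measure of a dilation. We have $\int(1-\cos\tau x_j)\,dF\leq\tau\|A_j\|I$ for $\tau\geq0$. Averaging over $\tau\in[0,2/R]$ gives $F(\{|x_j|>R\})\leq2R^{-1}\|A_j\|I$. So $F([-R,R]^d)\geq\frac12I$ for some $R$.

The convolution of $F$ with $\prod_j\frac{\epsilon}{\pi(x_j^2+\epsilon^2)}$ integrates $e^{it\cdot x}$ to $e^{i\sum t_j(A_j+i\epsilon)}$ for $t\in\R^d_{\geq0}$. By the choice of $R$, its density dominates a positive multiple of $\prod_j(1+x_j^2)^{-1}I$. Its image under $c$ is thus a representing measure $F_\epsilon$ for $C$ with $F_\epsilon\geq\kappa mI$, where $\kappa>0$ and $m$ is the Haar probability measure of $\T^d$.

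Since $A_j+i\epsilon$ is bounded and has imaginary part at least $\epsilon$, we have $\|C_j\|<1$. By dominated convergence, $\sum_{a\in\N^d}\|C'^a-C^a\|\leq\kappa/2$ when $C'$ is close to $C$. Then
\[
F_\epsilon+2\re\Big(\sum_{a\in\N^d\setminus\{0\}}(C'^a-C^a)\bar z^a\Big)m
\]
is positive and represents $C'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:damping}]
Clearly (ii) implies (iii). Assume (iii). By Theorem \ref{thm:spectrum} and Lemma \ref{lem:cayley}, the Cayley transforms of the approximating tuples have representing measures. The unital positive maps $C(\T^d)\to B(\cH)$ form a compact set in the pointwise weak operator topology, and any limit point of these measures represents $(c(A_j))_j$. So (i) follows from Lemma \ref{lem:cayley}.

Assume (i) and fix $\epsilon>0$. The function $\varphi_M(z)=z/(1+z^2/M^2)$ maps the half-disc $D_M=\{z\in\C_+:|z|<M\}$ conformally onto $\C_+$. The inverse $\psi_M\colon\D\to D_M$ of $c\circ\varphi_M$ extends continuously to $\overline\D$. For large $M$ the spectra of the $A_j+i\epsilon$ lie in $D_M$, and
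\[
C_j'=(c\circ\varphi_M)(A_j+i\epsilon)\longrightarrow c(A_j+i\epsilon)\qquad(M\to\infty)
\]
in norm. By Lemma \ref{lem:open} we can fix $M$ so that $C'$ has a representing measure. Let $E$ be its image under $\psi_M$, applied in each coordinate. Since $\psi_M(C'_j)=A_j+i\epsilon$, we have for $t\in\R^d_{\geq0}$
\begin{align*}
e^{i\sum t_j(A_j+i\epsilon)}&=\int e^{it\cdot x}e^{-t\cdot y}\,dE(x+iy)\\
&=\int\!\!\int_\R e^{it\cdot(x+py)}\frac{dp}{\pi(1+p^2)}\,dE(x+iy).
\end{align*}
On the support of $E$ we have $|x_j|\leq M$ and $y_j\geq0$, so $x+py\in\Omega_M$ for every real $p$. Naimark's theorem yields a dilation of the damped tuple with spectrum in $\Omega_M$, and (ii) follows from Theorem \ref{thm:spectrum}.
\end{proof}

\section{Construction of the Matrices (Proof of Theorem \ref{thm:matrices})} \label{sec:matrices}

We first construct a real algebraic surface $S\subset\T^3$ and a point $r\in\D^3$ that lies in the polynomial hull of $S$, but not in that of any proper closed subset. The underlying picture is the classical one of two tori joined by a strip of irrational slope. We then construct matrices such that each of their dilations produces a measure representing $r$ on the zero set of the equation of $S$.

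Consider the bordered Riemann surface
\[
R=\{(z,Y)\in\C^2:|z|\leq1,\ Y^2=z(z^2+\tfrac52z+1)\}.
\]
It is a double cover of the closed disc, branched at $0$ and $-\frac12$, and hence an annulus. On $\partial R$ the function $y=Y/z$ satisfies $y^2=\frac52+2\re z$. So $y$ is real, $0<|y|<3$, and its sign distinguishes the two boundary curves. Let $w$ map $R$ conformally onto $\{e^{-b}\leq|w|\leq1\}$, with $|w|=1$ where $y>0$.

Let $\kappa=1/200$ and $0<\delta<\kappa/3$. The harmonic function on $R$ with boundary values $\frac12\log(\kappa+\delta y)$ has the form $\alpha\log|w|+\re\psi$. Both $w$ and $\psi$ are holomorphic in a neighborhood of $R$, since the boundary and the data are real analytic. The number $\alpha b$ is the mean of the data over the outer circle minus their mean over the inner circle. It is continuous and strictly increasing in $\delta$, and we fix $\delta$ so that $\alpha$ is irrational. Put
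\[
S=\{(z,Y,v):(z,Y)\in\partial R,\ |v|^2=\kappa+\delta y\}.
\]
In the coordinates $w$ and $u=ve^{-\psi}$ this is the union of the tori
\[
S_+=\{|w|=|u|=1\},\qquad S_-=\{|w|=e^{-b},\ |u|=e^{-\alpha b}\}.
\]
Through $w=e^{is}$ and $u=e^{i\alpha s}$ we also regard $z,Y,v$ as functions on the strip $\Pi=\{0\leq\im s\leq b\}$. The two lines of $\partial\Pi$ wind densely in $S_+$ and $S_-$. Let $\cB$ be the algebra of functions on $\Pi$ that are bounded and holomorphic in some wider strip. It contains $z,Y,v$ and $1/v$.

On $S$ and on $\Pi$ define
\begin{equation}\label{eq:coordinates}
v'=\frac{\kappa z+\delta Y}{v},\qquad z_1=z,\qquad z_2=\frac{z+v}{1+v'},\qquad z_3=\frac{z+iv}{1-iv'}.
\end{equation}
On $S$ we have $v'=z\bar v$ and $|v|<1/10$, and therefore
\begin{equation}\label{eq:angles}
z_2=z_1e^{2i\arg(1+\bar zv)},\qquad z_3=z_1e^{2i\arg(1+i\bar zv)}.
\end{equation}
The arguments of $z_2/z_1$ and $z_3/z_1$ are less than $1/4$ in modulus. Thus on $S$ we have $\re(z_2z_3/z_1^2)>0$, and $\Delta=z_2+z_3$ does not vanish. The maximum principle gives $|v|,|v'|\leq1/10$ on $\Pi$, and then $z_j\in\cB$ and $|z_j|\leq1$. At the zeros of $z$, which form a $2\pi$-periodic sequence in the interior of $\Pi$, all $|z_j|\leq1/9$. By the Schwarz--Pick lemma,
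\begin{equation}\label{eq:inside}
\sup_{\im s=p}|z_j(s)|<1\qquad\text{for }0<p<b.
\end{equation}

Solving \eqref{eq:coordinates} for $v$ and $v'$ gives
\begin{equation}\label{eq:inverse}
\Delta v=(1-i)z_2z_3+iz_1z_2-z_1z_3,\qquad\Delta v'=(1+i)z_1-z_2-iz_3.
\end{equation}
So $(z_1,z_2,z_3)$ embeds $S$ in $\T^3$, and we identify $S$ with its image. At any point of $\T^3$ with $\Delta\neq0$, the numbers $v,v'$ defined by \eqref{eq:inverse} satisfy $v'=z_1\bar v$, $z_2(1+v')=z_1+v$ and $z_3(1-iv')=z_1+iv$. It follows that
\[
q=|\Delta|^4\big((|v|^2-\kappa)^2-\delta^2(\tfrac52+2\re z_1)\big)
\]
is a real trigonometric polynomial, with exponents in $[-2,2]^3$, and that
\[
S=\{q=0\}\setminus\{\Delta=0\}.
\]

Choose sixteen distinct points $\lambda_k\in\T$ with negative real parts, forming eight conjugate pairs, and put
\[
\ell_k=z_2z_3-\lambda_kz_1^2,\qquad\Lambda_k=\{\ell_k=0\}\cap\T^3,\qquad Z=z_1z_2z_3.
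\]
The sets $S,\Lambda_1,\ldots,\Lambda_{16}$ are pairwise disjoint. Fix an interior point $s_0$ of $\Pi$ at which $Z\Delta\prod_k\ell_k\neq0$, and let $r\in\D^3$ be its image. Let $\omega$ be the harmonic measure of $\partial\Pi$ at $s_0$. We use the same symbol for a measure on $\partial\Pi$ and for its image on $S$. Then $\supp\omega=S$.

\begin{lem}\label{lem:hull}
Let $\nu$ be a complex measure on $\{q=0\}\subset\T^3$, such that $\int f\,d\nu=f(r)$ for all $f\in\C[z_1,z_2,z_3]$. Then $S\subset\supp\nu$.
\end{lem}
\begin{proof}
On $S$ and on $\Pi$ we have $Y^2\in\C[z_1]$ and
\[
v^2=(z_2-z_1)v+z_2(\kappa z_1+\delta Y),\qquad\delta Y=vv'-\kappa z_1.
\]
Hence every $g\in\C[z,Y,v]$ is a combination of $1,Y,v,Yv$ with coefficients in $\C[z_1,z_2,z_3]$. By \eqref{eq:inverse}, $\Delta^3g$ agrees with a polynomial $f$ in $z_1,z_2,z_3$. Therefore
\[
\int_S\Delta^4g\,d\nu=\int\Delta f\,d\nu=\Delta(r)^4g(s_0).
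\]
Applying this to the powers of $g$ and taking roots, we get $|g(s_0)|\leq\sup_{S'}|g|$, where $S'=S\cap\supp\nu$. So some probability measure $\nu'$ on $S'$ represents evaluation at $s_0$ on $\C[z,Y,v]$. The measure $\omega$ does the same. It suffices to show that only one probability measure on $S$ has this property.

A function holomorphic near $R$ has the form $f_0(z)+f_1(z)Y$, with $f_0,f_1$ holomorphic near $\overline\D$, and so is a uniform limit on $R$ of polynomials in $z,Y$. Consequently the functions $\chi_{m,n}=w^mu^ne^{-i(m+\alpha n)s_0}$ satisfy $\int\chi_{m,n}\,d\nu'=1$ for $m\in\Z$ and $n\geq0$. Choose integers with $n_l\to+\infty$ and $m_l+\alpha n_l\to0$. Then $|\chi_{m_l,n_l}|\to1$ uniformly on $S$, and hence $\chi_{m_l,n_l}\to1$ in $L^2(\nu')$. Multiplying by these functions, we see that $\int\chi_{m,n}\,d\nu'=1$ for all $(m,n)\in\Z^2$.

Now $\overline{\chi_{-m,-n}}=|\chi_{m,n}|^{-2}\chi_{m,n}$. For $(m,n)\neq(0,0)$ the modulus $|\chi_{m,n}|$ takes different constant values on $S_+$ and $S_-$, because $\alpha$ is irrational. We thus have two independent linear equations for the two numbers $\int_{S_\pm}\chi_{m,n}\,d\nu'$. The masses $\nu'(S_\pm)$ are the limits of these numbers along $(m_l,n_l)$. So all Fourier coefficients of $\nu'$ on both tori are determined, and $\nu'=\omega$.
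\end{proof}

Let $\cF$ be the set of complex measures on $\T^3$ that annihilate some ideal of finite codimension in $\C[z_1,z_2,z_3]$ whose zeros lie in $\D^3$. It is a linear space, closed under multiplication by polynomials. Put
\[
\varrho=\frac{(z_1^2z_2z_3)^8}{\ell_1\cdots\ell_{16}}.
\]
This function is positive on $S$, since each conjugate pair contributes the factor $(2\re(z_2z_3/z_1^2)-2\re\lambda_k)^{-1}$. The next lemma cancels its poles by measures on the surfaces $\Lambda_k$.

\begin{lem}\label{lem:measure}
There are finite positive measures $\nu_k$ on $\Lambda_k$ such that, with $\mu=\varrho\,\omega+\sum_k\nu_k$, the measures $Z^{-8}\mu$ and $Z^{-6}q\nu_k$ belong to $\cF$.
\end{lem}
\begin{proof}
We have $v=z_2(1+v')-z_1$ and $iv=z_3(1-iv')-z_1$, and $v$ is invertible in $\cB$. So $z_1$ and $z_2z_3$ generate the unit ideal of $\cB$. The same is then true of $z_1^2$ and $z_2z_3$, and hence of any two of the $\ell_k$. This gives a partial fraction expansion
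\[
Z^{-8}\varrho=\frac{z_1^8}{\ell_1\cdots\ell_{16}}=\sum_k\frac{p_k}{\ell_k},\qquad p_k\in\cB.
\]
Let $\eta_k=(p_k/\ell_k)\omega$. It suffices to find $\nu_k\geq0$ on $\Lambda_k$ with
\begin{equation}\label{eq:cancel}
\eta_k+Z^{-8}\nu_k\in\cF.
\end{equation}
Indeed, the sum of these measures is $Z^{-8}\mu$, and multiplying \eqref{eq:cancel} by the polynomial $Z^2q$, which vanishes on $S$, gives $Z^{-6}q\nu_k$. We fix $k$ and drop it from the notation.

On the oriented boundary of $\Pi$ we have $\omega=\phi'\,ds/(2\pi i\phi)$, where $\phi$ maps the open strip conformally onto $\D$ and $\phi(s_0)=0$. The function $\phi'/\phi$ is holomorphic on $\Pi\setminus\{s_0\}$ and decays exponentially at the ends. The function $\ell$ is uniformly continuous on $\Pi$, so it is bounded away from zero within a fixed distance of $\partial\Pi$. We may therefore move both lines of integration slightly inwards, and \eqref{eq:inside} gives
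\[
\Big|\int z^a\,d\eta\Big|\leq C\theta^{|a|}\qquad(a\in\N^3)
\]
for some $C$ and $\theta<1$. From now on $z^a=z_1^{a_1}z_2^{a_2}z_3^{a_3}$.

The set $\Lambda$ is a coset of the subgroup $\{z_2z_3=z_1^2\}$ of $\T^3$. Let $m_\Lambda$ be its invariant probability measure. Then $\int z^a\,dm_\Lambda=0$ unless $a\in\Z(2,-1,-1)$. Call $a\in\N^3$ reduced if $a_1\leq1$. The reduced monomials are orthonormal in $L^2(m_\Lambda)$. Define
\[
\Psi=\sum_{a\text{ reduced}}\Big(\int z^a\,d\eta\Big)\bar z^a,\qquad\nu=\big(N-2\re(Z^8\Psi)\big)m_\Lambda,
\]
where $N>2\|\Psi\|_\infty$. The series converges absolutely, $\nu$ is positive, and
\[
\eta+Z^{-8}\nu=(\eta-\Psi m_\Lambda)+(NZ^{-8}-Z^{-16}\overline\Psi)m_\Lambda.
\]
The second term annihilates all monomials of total degree greater than $48$, so it lies in $\cF$.

For the first term, divide a polynomial $f$ by $\ell$ in the variable $z_1$. We get $f=f_0+\ell f_1$, where $f_0$ is a combination of reduced monomials. Then $\int f\Psi\,dm_\Lambda=\int f_0\,d\eta$, and so
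\[
\int f\,d(\eta-\Psi m_\Lambda)=\int_{\partial\Pi}pf_1\,d\omega=p(s_0)\frac{f(r)-f_0(r)}{\ell(r)}.
\]
Suppose that $f$ vanishes at $r$ and at the two points $(\pm\xi,r_2,r_3)\in\D^3$ with $\lambda\xi^2=r_2r_3$. Then the affine function $f_0(\cdot,r_2,r_3)$ has two zeros, and the last expression vanishes. This proves \eqref{eq:cancel}.
\end{proof}

The final step uses the observation behind Parrott's example \cite{Par}: a unitary dilation agrees with a contraction on every vector whose norm the contraction preserves.

\begin{prop}\label{prop:triple}
There are commuting contractive matrices $C_1,C_2,C_3$, with spectra in $\D$, that have a commuting unitary power dilation, and such that the joint spectrum of every such dilation contains $S$.
\end{prop}
\begin{proof}
In $L^2(\mu)$ put $h_0=1$ and $h_k=q1_{\Lambda_k}$ for $1\leq k\leq16$. Then
\begin{equation}\label{eq:relations}
qh_0=h_1+\cdots+h_{16},\qquad\ell_kh_k=0\quad(1\leq k\leq16).
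\end{equation}
Let $\cV$ be spanned by the vectors $z^ah_k$, with $a\in\{-2,\ldots,2\}^3$ and $0\leq k\leq16$. If $g,g'$ are two of these vectors, then $g\overline{g'}\mu$ is either zero or one of $z^a\mu$, $z^aq\nu_k$, $z^aq^2\nu_k$, with $a\in[-4,4]^3$. These are polynomial multiples of the measures in Lemma \ref{lem:measure}. So there is an ideal $\cI$ of finite codimension, with zeros in $\D^3$, such that $\cI\cV\perp\cV$. The space
\[
\cH=\overline{\C[z_1,z_2,z_3]\cV}\ominus\overline{\cI\cV}
\]
is finite-dimensional and contains $\cV$. Let $C_j$ be the compression to $\cH$ of multiplication by $z_j$. Since $\cH$ is a difference of invariant subspaces, $f(C)$ is the compression of multiplication by $f$, for every polynomial $f$. Thus the $C_j$ commute and have a unitary dilation. Their spectra lie in $\D$, because $f(C)=0$ for $f\in\cI$.

Let $U=(U_1,U_2,U_3)$ be any commuting unitary power dilation of $C$, and let $E$ be its spectral measure. If $g$ and $z_jg$ both lie in $\cV$, then $C_jg=z_jg$ has the same norm as $g$, and so $U_jg=z_jg$. Hence $U^ah_k=z^ah_k$ for $a\in\{-2,\ldots,2\}^3$. By \eqref{eq:relations}, we get $q(U)h_0=\sum_{k\geq1}h_k$ and $\ell_k(U)h_k=0$. The vector $g_0=(\ell_1\cdots\ell_{16})(U)h_0$ therefore satisfies $q(U)g_0=0$, and the measure $\langle E(\cdot)g_0,h_0\rangle$ is carried by $\{q=0\}$. For every polynomial $f$,
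\begin{align*}
\langle f(U)g_0,h_0\rangle&=\langle(f\ell_1\cdots\ell_{16})(C)h_0,h_0\rangle=\int f\ell_1\cdots\ell_{16}\,d\mu\\
&=\int f\,(z_1^2z_2z_3)^8\,d\omega=(r_1^2r_2r_3)^8f(r).
\end{align*}
Since $r_1r_2r_3\neq0$, Lemma \ref{lem:hull} shows that $S\subset\supp E$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:matrices}]
Take the matrices of Proposition \ref{prop:triple}, and put $A_j=c^{-1}(C_j)$ for $j\leq3$ and $A_j=0$ for $j>3$. These matrices commute and are dissipative. The first three have a dilation by Lemma \ref{lem:cayley}, and letting the other coordinates act trivially gives a dilation of $\cA$.

Suppose that $\cA$ has the dissipative embedding property. By Theorem \ref{thm:spectrum} it has a dilation $e^{i\sum t_jB_j}$ with spectrum in some $\Omega_M$. The joint spectrum of $(c(B_1),c(B_2))$ then misses the open set $c((M,\infty))\times c((-\infty,-M))$, whose closure contains $(1,1)$.

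On the other hand, by Lemma \ref{lem:cayley} and Proposition \ref{prop:triple}, this joint spectrum contains the projection of $S$ to the first two coordinates. For each $z\in\T$, the variable $v$ runs on $S_+$ over a full circle of radius at least $\sqrt\kappa$. So by \eqref{eq:angles} the projection contains a neighborhood of $(1,1)$. This is a contradiction.
\end{proof}

\end{document}
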